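\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Zp}{\mathbb Z_{\ge0}}
\newcommand{\cS}{\mathcal S}

\title{A Multinomial Analogue of Bailey's Lemma and Demazure Flags}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove an analogue of Bailey's lemma for the $q$-multinomial coefficients of every spin $N/2$. It keeps both of Bailey's free parameters, can be iterated, and can change the spin. For $N=1$ it is Bailey's lemma, and for $N=2$ it extends the trinomial lemma of Andrews and Berkovich. For $N\ge3$ the sequence $\beta$ has several components. We show that this is unavoidable: no $q$-analogue of these multinomial coefficients admits a nontrivial one-component Bailey chain. As an application we obtain a positive fermionic formula for all graded multiplicities in Demazure flags of $\mathfrak{sl}_2[t]$ fusion products.
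\end{abstract}

\maketitle

\section{A short review of Bailey's lemma and its trinomial analogue}

Bailey's lemma has grown in slow stages. Bailey distilled it from the work of Rogers in the 1940s \cite{Ba}. Some thirty-five years passed before Andrews \cite{An} and Paule \cite{Pa} exploited the fact that its output can serve as its next input. Another decade later, solvable lattice models were producing polynomial identities built from higher-spin relatives of the $q$-binomial coefficient, and it became natural to ask for a Bailey lemma adapted to them.

We use the notation $(u)_n=(u;q)_n$ and $(u,v)_n=(u)_n(v)_n$ of \cite{GR}. Sequences $A,B$ form a Bailey pair relative to $y/q$ if
\begin{equation}\label{bp}
B_r=\sum_{s=0}^r\frac{A_s}{(q)_{r-s}(y)_{r+s}} .
\end{equation}
Put
\begin{equation}\label{muW}
\mu_s=\frac{(\rho_1,\rho_2)_s}{(y/\rho_1,y/\rho_2)_s}\Big(\frac{y}{\rho_1\rho_2}\Big)^s,\qquad
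W(k,r)=\frac{(\rho_1,\rho_2)_r\,(y/\rho_1\rho_2)_{k-r}}{(y/\rho_1,y/\rho_2)_k\,(q)_{k-r}}\Big(\frac{y}{\rho_1\rho_2}\Big)^r .
\end{equation}
Bailey's lemma says that $A'_s=\mu_sA_s$ and $B'_k=\sum_{r=0}^kW(k,r)B_r$ again satisfy \eqref{bp}.

Andrews and Berkovich \cite{AB} replaced the kernel of \eqref{bp} by the $q$-trinomial coefficients $T_n(L,a)$ of Andrews and Baxter \cite{ABax}. They proved that $\beta(L)=\sum_{a\ge0}\alpha_aT_0(L,a)/(q)_L$ implies
\begin{equation}\label{AB}
\sum_{L=0}^M(-1)_Lq^{L/2}\beta(L)=\frac{(-1)_{M+1}}{(q)_M}\sum_{a\ge0}\frac{\alpha_a\,T_1(M,a)}{q^{a/2}+q^{-a/2}},
\end{equation}
and deduced from this a companion formula for $T_1$, at which their iteration stops. They presented their theorem as a first step towards a lemma for the $q$-multinomial and $q$-supernomial coefficients of Schilling and Warnaar \cite{Sc,Wa97,SW}.

The trinomial case is now well understood. It was applied to perturbed minimal models in \cite{BMP}, and doubly bounded trinomial chains appear in \cite{Wa03,BU}. Closest to the present work, Warnaar \cite{Wa99} found invertible connection coefficients between $T_0,T_1$ and the $q$-binomials. These reprove \eqref{AB} and let one transport Bailey's lemma to trinomials. For higher spin, the results known to us go only \emph{from} binomials \emph{to} multinomials. Warnaar remarked in \cite{Wa98} that ordinary pairs produce multinomial ones, and the higher-level Bailey lemma and Burge transform \cite{SW2,SW3} also take binomial identities as input.

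In this paper we give a lemma whose input and output may both have any spin. Let $T(K,a)$, $K\in\Zp^N$, be the $q$-supernomial defined in \eqref{Tdef} below. Let $e_k$ be the unit vectors, with $e_0=0$, and write
\[
T^{(N)}(L,j;a)=T(Le_N+e_j,a),\qquad L\ge0,\quad 0\le j<N .
\]
For $j=0$ this is the $q$-multinomial $T_0^{(N)}(L,a)$ of \cite{Sc,Wa97}. Fix $\sigma\in\{0,1\}$. We call $(\alpha,\beta)$ an \emph{$N$-pair of parity $\sigma$} if
\begin{equation}\label{Npair}
\beta(L,j)=\sum_{a\in\sigma/2+\Zp}\alpha_a\,\frac{T^{(N)}(L,j;a)}{(q)_L}
\qquad\text{whenever } NL+j\equiv\sigma \pmod 2 .
\end{equation}
Up to normalization, a $1$-pair is a Bailey pair relative to $q^\sigma$. A $2$-pair of parity $0$ has only the component $j=0$, and is exactly the trinomial pair occurring in \eqref{AB}.

The kernel of the lemma is made from two finite sums. For integers $t,m$ put $\qb tm=(q^{t-m+1})_m/(q)_m$ if $m\ge0$, and $\qb tm=0$ if $m<0$. For $N\ge2$ let $C$ be the Cartan matrix of $A_{N-1}$, let $\bar K=(K_1,\dots,K_{N-1})$, and define
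\begin{equation}\label{F}
F_{L,j}(K)=\sum q^{\frac14\nu C\nu+\frac12(\nu_{N-1}-\nu_{N-1-j})}\prod_{k=1}^{N-1}\qb{m_k+\nu_k}{m_k}.
\end{equation}
Here $\nu_0=0$, and the sum is over $m,\nu\in\Zp^{N-1}$ with
\begin{equation}\label{Fsys}
2m+C\nu=\bar K+e_{N-1-j}-e_{N-1},\qquad \nu_{N-1}=L-K_N .
\end{equation}
Define also
\begin{equation}\label{E}
E_n(K)=\sum q^{-\frac14\nu C\nu-\frac12\nu\cdot\bar K}\prod_{k=1}^{N-1}(-1)^{m_k}q^{\binom{m_k}2}\qb{\nu_k}{m_k},
\end{equation}
where the sum is over $m\in\Zp^{N-1}$ and $\nu\in\Z^{N-1}$ with
\begin{equation}\label{Esys}
2m-C\nu=\bar K-ne_1,\qquad \nu_{N-1}=K_N .
\end{equation}
For $N=1$ put $F_{n,0}(K)=E_n(K)=\delta_{n,K_1}$. Our main result is the following.

\begin{theorem}[Multinomial analogue of Bailey's lemma]\label{main}
Let $N,N'\ge1$, let $(\alpha,\beta)$ be an $N$-pair of parity $\sigma$, and take $y=q^{\sigma+1}$ in \eqref{muW}. Put
\begin{equation}\label{Br}
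B_r=\frac1{(q)_{2r+\sigma}}\sum_{L,j}F_{L,j}\big((2r+\sigma)e_1\big)\,(q)_L\,\beta(L,j),
\end{equation}
where $F$ is formed with $N$. Then
\begin{align}
\alpha'_a&=q^{a^2/N'-a^2/N}\,\mu_{a-\sigma/2}\,\alpha_a,\label{alphap}\\
\beta'(M,i)&=\frac1{(q)_M}\sum_{k\ge r\ge0}E_{2k+\sigma}(Me_{N'}+e_i)\,(q)_{2k+\sigma}\,W(k,r)\,B_r,\label{betap}
\end{align}
where $E$ is formed with $N'$, is an $N'$-pair of parity $\sigma$. All sums are finite.
\end{theorem}

Taking $N'=N$ gives a Bailey chain for every spin, with two free parameters at each step.

One might hope for a lemma involving the multinomials $j=0$ alone. We prove that for $N\ge3$ there is none, whichever $q$-analogue is used. A \emph{$q$-analogue of spin $N/2$} will mean a family $S(L,a)$ of Laurent polynomials in a root of $q$ that vanish for $|a|>NL/2$ and reduce at $q=1$ to the coefficient of $z^{a+NL/2}$ in $(1+z+\dots+z^N)^L$. Fix $\sigma$, with $\sigma=0$ if $N$ is even. Let $\cS$ be the span of the functions $S(L,\cdot)$ on $\sigma/2+\Zp$, for $NL\equiv\sigma\pmod2$. Given two such families $S,S'$ and a function $\mu$, the inclusion $\mu\cS'\subseteq\cS$ says precisely that there are identities of the shape \eqref{AB},
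\[
\sum_L\delta(M,L)\sum_a\alpha_aS(L,a)=\sum_a\mu(a)\,\alpha_aS'(M,a),
\]
with finite sums, valid for all $M$ and all $\alpha$.

\begin{theorem}\label{rigid}
Let $N\ge3$.
\begin{enumerate}
\item If $\mu\cS\subseteq\cS$, then $\mu$ is constant on $a>0$.
\item If $\mu,\mu'$ are nowhere zero and both carry $\cS'$ into $\cS$, then $\mu'/\mu$ is constant on $a>0$.
\item If $\mu$ is injective and an infinite set of the functions $T^{(N)}(L,j;\cdot)$ of parity $\sigma$ spans a space stable under $\mu$, then the set contains all of them. Here $\sigma$ may be $0$ or $1$ for every $N$.
\end{enumerate}
\end{theorem}

So a one-component lemma with a nontrivial multiplier cannot be iterated, by (1), and cannot contain a nontrivial free parameter, by (2). For generic $\rho_1,\rho_2$ the multiplier in \eqref{muW} is injective, so by (3) no component can be dropped from Theorem \ref{main}.

Section 2 develops the properties of $q$-supernomials that we need and proves both theorems. Section 3 treats the trinomial case, a pair attached to the unitary minimal models, and Demazure flags. Section 4 discusses what is left open.

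\section{$q$-Multinomial coefficients and a multinomial analogue of Bailey's lemma}

\subsection{Preliminaries}

We first look at $q=1$. Put
\[
\Delta(x)=x-x^{-1},\qquad \chi_k=\frac{x^{k+1}-x^{-k-1}}{\Delta(x)} .
\]
The multinomial coefficients of spin $N/2$ are the coefficients of $\chi_N^L$. Call a Laurent polynomial \emph{symmetric} if it is invariant under $x\to1/x$. The products $\chi_N^L\chi_j$ with $0\le j<N$ have degrees $0,1,2,\dots$, so they form a basis of the symmetric Laurent polynomials. The powers of $\chi_N$ alone span all the even ones only if $N\le2$. This is the origin of the index $j$.

The coefficient of $\chi_N^L\chi_j$ in a symmetric $f$ is the constant term of $\Delta\,\chi_{N-1-j}\,\chi_N^{-L-1}f$, expanded in powers of $1/x$. In terms of Chebyshev polynomials this is the formula of \cite{BCSV,Bi}. The negative power can be unwound by means of $\chi_{k+1}\chi_{k-1}=\chi_k^2-1$. We shall carry out this computation with noncommuting operators in place of the $\chi_k$.

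Until Theorem \ref{limit}, $q$ is an indeterminate and $p=q^{1/2}$. Scalars lie in a field containing the required roots of $q$ and any parameters.

\subsection{Definitions and properties of $q$-supernomials}

For $K\in\Zp^N$ put $\lambda_k=K_k+\dots+K_N$ and $|\lambda|=\sum_kkK_k$. For $u\in\Z^N$ put $u_{N+1}=0$ and
\[
w_k=u_k-\tfrac12\lambda_k,\qquad P(K,u)=\prod_{k=1}^N\qb{K_k+u_{k+1}}{u_k}.
\]
The $q$-supernomials $T(K,a)$ of \cite[Section 2]{SW} are given by
\begin{equation}\label{Tdef}
G(K;x):=\sum_aq^{a^2/N}T(K,a)\,x^{2a}=\sum_{u\in\Z^N}x^{2\sum w_k}\,q^{\sum w_k^2}\,P(K,u).
\end{equation}
The sum is finite, and $G$ does not change when zeros are appended to $K$. In particular
\begin{equation}\label{spinhalf}
T(ne_1,a)=q^{a^2(1-1/N)}\qb n{n/2+a}.
\end{equation}

Let $V$ be the space of series $f=\sum_{d\le D}f_dx^d$. For $k\ge0$ define operators on $V$ by
\begin{equation}\label{H}
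(H_kf)(x)=p^{k/2}\,\frac{x^{k+1}f(px)-x^{-k-1}f(x/p)}{\Delta(x)} .
\end{equation}
These are Jing's Hall--Littlewood operators \cite{Ji} in two variables. Di Francesco and Kedem showed that they solve the quantum $Q$-system \cite{DK2}, and had earlier used that system to produce fermionic sums as matrix elements \cite{DK1}. Our method is modelled on theirs. Lemmas \ref{rel} and \ref{raise} are known, and we prove them in order to fix normalizations.

The leading term of $H_kx^d$ is $p^{k/2+d}x^{d+k}$. Hence $H_k$ is invertible on $V$ and raises degrees by exactly $k$. If $f$ is a symmetric Laurent polynomial, the numerator in \eqref{H} is antisymmetric, so $H_kf$ is again a symmetric Laurent polynomial. Also $H_k1=p^{k/2}\chi_k$, and in particular $H_01=1$.

\begin{lemma}\label{rel}
For $k\ge1$ we have $H_{k-1}H_k=pH_kH_{k-1}$ and $H_k^2-1=pH_{k+1}H_{k-1}$.
\end{lemma}

\begin{proof}
Applying \eqref{H} twice gives
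\begin{align*}
p^{-(k+l)/2}\Delta(x)\,H_kH_lf={}&p^{l+1}\Big(\frac{x^{k+l+2}f(qx)}{\Delta(px)}+\frac{x^{-k-l-2}f(x/q)}{\Delta(x/p)}\Big)\\
&-p^{-l-1}\Big(\frac{x^{k-l}}{\Delta(px)}+\frac{x^{l-k}}{\Delta(x/p)}\Big)f(x).
\end{align*}
Subtract $p$ times the same formula for $(k+1,l-1)$. The first line cancels, and the second leaves $p^{-l}(x^{k-l+1}-x^{l-k-1})f(x)$. Thus
\[
H_kH_l-pH_{k+1}H_{l-1}=p^{(k-l)/2}\chi_{k-l}.
\]
Now use $\chi_{-1}=0$ and $\chi_0=1$.
\end{proof}

\begin{lemma}\label{raise}
For $K\in\Zp^N$ we have $G(K)=H_N^{K_N}\cdots H_1^{K_1}1$.
\end{lemma}

\begin{proof}
Trailing zeros may be dropped from $K$, so it suffices to show that $G(K+e_N)=H_NG(K)$. For $0\le v\le N$ let $u^{(v)}=u-e_{v+1}-\dots-e_N$. Apply one of the two rules
\[
\qb{t+1}m=q^m\qb tm+\qb t{m-1}=\qb tm+q^{t+1-m}\qb t{m-1}
\]
to the factors $k=N,N-1,\dots$ of $P(K+e_N,u)$ in turn, stopping the first time the term $\qb tm$ is chosen. The two rules give
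\[
P(K+e_N,u)=\sum_{v=0}^Nq^{u^{(v)}_v}P(K,u^{(v)})=\sum_{v=0}^Nq^{\lambda_{v+1}-u^{(v)}_{v+1}}P(K,u^{(v)}),
\]
where $u_0$, $\lambda_0$, $u_{N+1}$, $\lambda_{N+1}$ are zero. The numbers $w_k$ attached to $(K+e_N,u)$ differ from those attached to $(K,u^{(v)})$ by $-\frac12$ for $k\le v$ and by $+\frac12$ for $k>v$. For $0\le v\le N+1$ put
\[
Y_v=\sum_ux^{2\sum w_k}\,q^{\sum w_k^2+\lambda_v/2-\sum_{k<v}w_k+\sum_{k>v}w_k}\,P(K,u).
\]
Taking $u^{(v)}$ as the summation variable, we obtain
\[
G(K+e_N)=p^{N/2}\sum_{v=0}^Nx^{N-2v}Y_v=p^{N/2}\sum_{v=0}^Nx^{N-2v}Y_{v+1}.
\]
Multiply the first expression by $x$ and the second by $x^{-1}$, and subtract. What remains is
\[
\Delta(x)\,G(K+e_N)=p^{N/2}(x^{N+1}Y_0-x^{-N-1}Y_{N+1}).
\]
Finally $Y_0=G(K;px)$ and $Y_{N+1}=G(K;x/p)$.
\end{proof}

It follows that $T(K,a)=T(K,-a)$, that $G(K)=\prod\chi_k^{K_k}$ at $q=1$, and that the polynomials $G(Le_N+e_j)=H_N^LH_j1$ form a basis of the symmetric Laurent polynomials.

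For $k\ge1$ the operator $H_k^{-2}$ lowers degrees, so any power series in it acts on $V$. We claim that for all $s\in\Z$
\begin{equation}\label{power}
H_{k+1}^s=p^{-s^2}H_k^{2s}\,(H_k^{-2};q)_s\,H_{k-1}^{-s}.
\end{equation}
This is clear for $s=0$. Multiply the right side on the right by $H_{k+1}=p^{-1}(H_k^2-1)H_{k-1}^{-1}$ and use $H_{k-1}^{-s}H_k^2=q^{-s}H_k^2H_{k-1}^{-s}$. This replaces $s$ by $s+1$, so \eqref{power} follows by induction in both directions.

We now expand \eqref{power} and its inverse by the $q$-binomial theorem, and commute $H_{k-1}$ past $H_k$. For $s,b\in\Z$ and $t\ge1$ the result is
\begin{align}
H_{k+1}^sH_k^b&=p^{-s(s+b)}\sum_{m\ge0}(-1)^mq^{\binom m2}\qb sm H_k^{2s+b-2m}H_{k-1}^{-s},\label{right}\\
H_k^bH_{k+1}^{-t}&=p^{t(t-b)}\sum_{m\ge0}\qb{t-1+m}mH_{k-1}^tH_k^{b-2t-2m}.\label{left}
\end{align}

\subsection{Proof of Theorem \ref{main}}

The proof has three stages. We construct the basis dual to $H_N^LH_j1$, use it to compute connection coefficients, and then apply Bailey's lemma.

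Define $\varphi(f)=p^{1/2}(f_{-1}-f_1)$ for $f\in V$. It vanishes on symmetric Laurent polynomials and on series of degree at most $-2$. It is $p^{1/2}$ times the constant term of $\Delta f$, so \eqref{H} gives
\begin{equation}\label{phiH}
\varphi(H_cf)=p^{-(c+1)/2}(f_{-c-1}-f_{c+1}).
\end{equation}
In particular $\varphi(H_0f)=p^{-1}\varphi(f)$. Since $H_1^{-1}1=p^{1/2}x^{-1}+\cdots$, we also have $\varphi(H_1^n1)=p\,\delta_{n,-1}$ for all $n\in\Z$.

\begin{lemma}\label{dual}
The coefficient of $H_N^LH_j1$ in a symmetric Laurent polynomial $f$ is
\[
\varphi\big(H_{N-1-j}H_N^{-L-1}f\big).
\]
\end{lemma}

\begin{proof}
Take $f=H_N^{L'}H_{j'}1$. If $L'>L$, the argument of $\varphi$ is a symmetric Laurent polynomial. If $L'<L$, its degree is at most $2(N-1)-2N=-2$. In both cases $\varphi$ vanishes.

Let $L'=L$ and $g=H_N^{-1}H_{j'}1$. Then $g$ has degree $j'-N<0$, and
\[
x^{N+1}g(px)-x^{-N-1}g(x/p)=p^{(j'-N)/2}(x^{j'+1}-x^{-j'-1}).
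\]
Compare the positive powers of $x$, to which the second term on the left does not contribute. We find that $g_{j'-N}=p^{(N-j')/2}$ and that $g_d=0$ for all other $d\ge-N$. By \eqref{phiH}, $\varphi(H_{N-1-j}\,g)=\delta_{j,j'}$.
\end{proof}

\begin{proposition}\label{conn}
For every $N\ge1$ and $K\in\Zp^N$,
\begin{align}
T(K,a)&=\sum_{L\ge0}\sum_{j=0}^{N-1}F_{L,j}(K)\,T^{(N)}(L,j;a),\label{connF}\\
T(K,a)&=q^{a^2(1-1/N)}\sum_{n\ge0}E_n(K)\qb n{n/2+a}.\label{connE}
\end{align}
Only terms in which $|\lambda|-NL-j$, respectively $|\lambda|-n$, is even and nonnegative occur.
\end{proposition}

\begin{proof}
The case $N=1$ is trivial, so let $N\ge2$. Multiply the $k$th equation of \eqref{Fsys} or \eqref{Esys} by $k$ and add. Since $\sum_kk(C\nu)_k=N\nu_{N-1}$, we get $2\sum km_k=|\lambda|-NL-j$, respectively $2\sum km_k=|\lambda|-n$. As $m$ determines $\nu$, this proves the last assertion and shows that \eqref{F} and \eqref{E} are finite sums.

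To prove \eqref{connF}, put $c=N-1-j$ and $\epsilon_k=\delta_{k,c}$. For $0\le k\le N-1$ let
\[
\Phi_k(t',t)=\varphi\big(H_0^{\epsilon_0}\cdots H_k^{\epsilon_k}\,H_k^{t'}H_{k+1}^{-t}\,H_k^{K_k}\cdots H_1^{K_1}1\big).
\]
By Lemmas \ref{raise} and \ref{dual}, the coefficient we want is $\Phi_{N-1}(0,L+1-K_N)$. We use three facts.
\begin{enumerate}
\item If $t'\ge0\ge t$, then $\Phi_k(t',t)=0$, because the argument of $\varphi$ is a symmetric Laurent polynomial.
\item If $k\ge1$ and $t\ge1$, then \eqref{left} with $b=t'+\epsilon_k$ gives
\[
\Phi_k(t',t)=p^{t(t-t'-\epsilon_k)}\sum_{m\ge0}\qb{t-1+m}m\Phi_{k-1}\big(t,\;2t-t'+2m-\epsilon_k-K_k\big).
\]
Terms with large $m$ vanish because their degree is too low.
\item $\Phi_0(t',t)=p^{1-\epsilon_0-t'}\delta_{t,1}$.
\end{enumerate}
Start from $t_N=0$ and $t_{N-1}=L+1-K_N$, and apply (2) to $\Phi_k(t_{k+1},t_k)$ for $k=N-1,\dots,1$. Thus
\[
t_{k-1}=2t_k-t_{k+1}+2m_k-\epsilon_k-K_k .
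\]
By (1) we may discard a term as soon as some $t_k\le0$, and by (3) we need $t_0=1$. Put $\nu_k=t_k-1$ for $0\le k\le N-1$. Then $\nu_k\ge0$ and $\nu_0=0$, the relations above become \eqref{Fsys}, and the $q$-binomials become those of \eqref{F}. The exponent of $p$ is
\[
1-\epsilon_0-t_1+\sum_{k=1}^{N-1}t_k(t_k-t_{k+1}-\epsilon_k)=\tfrac12\nu C\nu+\nu_{N-1}-\nu_c .
\]
Here we used $\sum_{k=1}^{N-1}t_k(t_k-t_{k+1})=\frac12\nu C\nu+\nu_1+\nu_{N-1}+1$ and $\epsilon_0+\sum_{k\ge1}\epsilon_kt_k=\nu_c+1$. This proves \eqref{connF}.

To prove \eqref{connE}, start from $H_N^{K_N}\cdots H_1^{K_1}1$, with $\nu_N=0$ and $\nu_{N-1}=K_N$. Apply \eqref{right} for $k=N-1,\dots,1$, with $s=\nu_k$ and $b=K_k-\nu_{k+1}$. At step $k$ the new exponent of $H_k$ is
\[
\nu_{k-1}=2\nu_k-\nu_{k+1}+K_k-2m_k .
\]
We end with $H_1^nH_0^{-\nu_1}1=H_1^n1$, where $n=\nu_0$. These relations are \eqref{Esys}, and the factors $p^{-s(s+b)}$ multiply to $p^{-\frac12\nu C\nu-\nu\cdot\bar K}$. Therefore
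\[
G(K)=\sum_{n\le|\lambda|}E_n(K)\,H_1^n1\qquad\text{in }V .
\]
Such an expansion is unique, because $H_1^n1$ has degree $n$. Now $G(K)$ is a symmetric Laurent polynomial, so it is a combination of the $H_1^n1$ with $n\ge0$. Hence the terms with $n<0$ vanish, and \eqref{connE} follows from Lemma \ref{raise} and \eqref{spinhalf}.
\end{proof}

For $N=2$ and $K=2re_1$, formula \eqref{connF} reads
\[
q^{a^2/2}\qb{2r}{r+a}=\sum_Lq^{L^2/2}\qb rLT_0(L,a).
\]
This and its inverse are Warnaar's formulas \cite{Wa99}. It was shown in \cite{SW} that recurrences determine all $q$-supernomials from the $q$-binomials, and \eqref{connE} makes this dependence explicit.

We can now finish the proof of Theorem \ref{main}. Insert \eqref{Npair} into \eqref{Br}, and use \eqref{connF} with $K=(2r+\sigma)e_1$ together with \eqref{spinhalf}. With $a=s+\sigma/2$ we get
\begin{equation}\label{ordinary}
B_r=\sum_{s=0}^r\frac{q^{a^2(1-1/N)}\alpha_a}{(q)_{r-s}(q)_{r+s+\sigma}} .
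\end{equation}
Since $(q)_{r+s+\sigma}=(q)_\sigma(y)_{r+s}$, this has the form \eqref{bp}. Bailey's lemma and \eqref{alphap} give
\[
(q)_{2k+\sigma}\sum_{r=0}^kW(k,r)B_r=\sum_a\alpha'_a\,q^{a^2(1-1/N')}\qb{2k+\sigma}{k+\sigma/2+a}.
\]
Multiply by $E_{2k+\sigma}(Me_{N'}+e_i)$ and sum over $k$. By \eqref{connE} the right side becomes $\sum_a\alpha'_aT^{(N')}(M,i;a)$, and by \eqref{betap} the left side is $(q)_M\beta'(M,i)$. \qed

\medskip
Multiplying \eqref{ordinary} by $(\rho_1,\rho_2)_r(y/\rho_1\rho_2)^r$ and summing over $r$ by the $q$-Gauss sum \cite[(II.8)]{GR}, we obtain the limiting form of the lemma.

\begin{theorem}\label{limit}
Let $0<|q|<1$, let $(\alpha,\beta)$ be an $N$-pair of parity $\sigma$, and let $B_r$ be given by \eqref{Br}. Then
\[
\sum_{r\ge0}(\rho_1,\rho_2)_r\Big(\frac y{\rho_1\rho_2}\Big)^rB_r
=\frac{(y/\rho_1,y/\rho_2)_\infty}{(q,y/\rho_1\rho_2)_\infty}\sum_aq^{a^2(1-1/N)}\mu_{a-\sigma/2}\,\alpha_a ,
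\]
provided that $|y/\rho_1\rho_2|<1$ and the double series obtained by inserting \eqref{ordinary} converges absolutely.
\end{theorem}

\subsection{Proof of Theorem \ref{rigid}}

(1) Put $d=1$ for even $N$ and $d=2$ for odd $N$, so that the admissible values of $L$ increase in steps of $d$. Put $h=Nd/2\ge2$. For admissible $L\ge1$ let $I_L$ be the set of $a>0$ in $\sigma/2+\Z$ with $NL/2-h<a\le NL/2$. These sets partition the positive values of $a$. Each contains $NL/2$ and $NL/2-1$. Note also that $S(L,a)\ne0$ for $|a|\le NL/2$, as one sees at $q=1$.

Write $\mu S(M,\cdot)=\sum_L\delta(M,L)S(L,\cdot)$. Comparing supports shows that only $L\le M$ occur. On $I_M$ only the term $L=M$ survives, so $\mu$ takes the constant value $\kappa_M=\delta(M,M)$ there. If $M-d\ge1$, then on $I_{M-d}$ we have
\[
(\kappa_{M-d}-\kappa_M)\,S(M,a)=\delta(M,M-d)\,S(M-d,a).
\]
Suppose that $\kappa_{M-d}\ne\kappa_M$. Then $S(M,\cdot)$ and $S(M-d,\cdot)$ are proportional on the two largest points of $I_{M-d}$. Cross-multiply and set $q=1$. This gives
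\begin{equation}\label{ratio}
c_M(h+1)=(M-d)\,c_M(h),
\end{equation}
where $c_M(k)$ is the coefficient of $z^k$ in $(1+z+\dots+z^N)^M$. We have $c_M(k)=\binom{M+k-1}k$ for $k\le N$, and $c_M(N+1)=\binom{M+N}{N+1}-M$.

If $N$ is even, \eqref{ratio} says that $(M+h)/(h+1)=M-1$. This means $(M-2)h=1$, which is impossible. If $N$ is odd, then $h=N$ and $M\ge3$. For $M=3$, \eqref{ratio} fails because $c_3(N+1)-c_3(N)=N-1$. For $M\ge4$ it fails because
\[
\frac{c_M(N+1)}{c_M(N)}<\frac{M+N}{N+1}\le M-2 .
\]
Hence all the $\kappa_M$ with $M\ge1$ are equal.

(2) Multiplication by $\mu$ is injective and preserves supports. It therefore maps the span of the $S'(L,\cdot)$ with $L\le M$ onto the span of the $S(L,\cdot)$ with $L\le M$, since the dimensions agree. Thus $\mu\cS'=\cS$ and $(\mu'/\mu)\cS\subseteq\cS$. Now apply (1).

(3) The function $T^{(N)}(L,j;\cdot)$ is nonzero exactly for $0\le a\le(NL+j)/2$. Since $\mu$ is injective, Lagrange interpolation gives polynomials in $\mu$ that turn this function into the indicator of any one of those points. The set is infinite, so its span contains every finitely supported function. The functions $T^{(N)}(L,j;\cdot)$ are linearly independent, so none of them can be missing from the set. \qed

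\section{Applications}

\subsection{The trinomial case}

For $N=2$ the index of the trinomials can be made arbitrary. We use the representation (see \cite{Wa99})
\[
\frac{T_n(L,a)}{(q)_L}=\sum_{s\equiv L+a\ (2)}\frac{q^{s(s-n)/2}}{(q)_s\,(q)_{(L-a-s)/2}\,(q)_{(L+a-s)/2}},
\]
in which $q^{n/2}$ may be regarded as a free parameter. Setting $s=u_2-u_1$ in \eqref{Tdef} shows that $T^{(2)}(L,0;a)=T_0(L,a)$.

By Euler's identity, the series $\sum_Lt^LT_n(L,a)/(q)_L$ is $(-tq^{(1-n)/2})_\infty$ times a series independent of $n$. The $q$-binomial theorem then gives
\begin{equation}\label{index}
\frac{T_{n'}(M,a)}{(q)_M}=\sum_{L=0}^M\frac{(q^{(n-n')/2})_{M-L}}{(q)_{M-L}}\big(-q^{(1-n)/2}\big)^{M-L}\,\frac{T_n(L,a)}{(q)_L}.
\end{equation}
Apply \eqref{index} before and after Theorem \ref{main} with $N=N'=2$ and $\sigma=0$. For arbitrary $n,n',\rho_1,\rho_2$, this expresses $\sum_a\mu_a\alpha_aT_{n'}(M,a)/(q)_M$ explicitly in terms of the sums $\sum_a\alpha_aT_n(L,a)/(q)_L$. For $n,n'\in\{0,1\}$ this much is implicit in \cite{Wa99}.

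At $(n,n',\rho_1,\rho_2)=(0,1,-1,-q^{1/2})$ we have $\mu_a=2/(q^{a/2}+q^{-a/2})$. The resulting expansion is unique, because the $T_0(L,\cdot)$ are linearly independent. So \eqref{AB} is this one member of the family, with its kernel summed in closed form.

\subsection{Unitary minimal models and $\mathcal N=2$ superconformal characters}

The following example gives an $N$-pair for every $N$ and explains the shape of \eqref{F}. Let $h=N+2$, and for a Laurent polynomial $f$ put
\[
\ell_s(f)=\sum_{m\equiv s\ (2h)}q^{-m^2/4h}(f_{m-1}-f_{m+1}).
\]
Substitute \eqref{H}, and shift $m$ by $h$ in one term and by $-h$ in the other. This gives $\ell_s(H_Nf)=-\ell_{s+h}(f)$. For $0\le j<N$ we have $\ell_1(H_j1)=q^{-1/4h}\delta_{j,0}$ and $\ell_{h+1}(H_j1)=0$. Evaluating $\ell_1(H_N^LH_j1)$ for even $NL+j$, we find that
\[
\sum_{k\in\Z}q^{-hk^2-k}\Big(q^{h^2k^2/N}\,T^{(N)}(L,j;hk)-q^{(hk+1)^2/N}\,T^{(N)}(L,j;hk+1)\Big)
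\]
equals $1$ if $j=0$ and $L$ is even, and $0$ otherwise. After folding negative $a$ onto positive $a$, this is an $N$-pair of parity $0$. For it, \eqref{Br} and \eqref{ordinary} give
\[
\sum_{L\text{ even}}F_{L,0}(2re_1)=\sum_{k\in\Z}\Big(q^{h(h-1)k^2-k}\qb{2r}{r+hk}-q^{(hk+1)((h-1)k+1)}\qb{2r}{r+hk+1}\Big).
\]
This is the known polynomial identity for the vacuum character of $M(N+1,N+2)$, proposed by Melzer \cite{Me} and proved by Berkovich \cite{Be}. Thus $F$ is Melzer's fermionic sum with its last variable held fixed, and Proposition \ref{conn} gives a meaning to each of these partial sums.

With this pair, Theorem \ref{limit} leads to the $\mathcal N=2$ identities of \cite{BMS}. For an arbitrary $N$-pair of parity $0$, the choice $\rho_1=-1$, $\rho_2=-q^{1/2}$ gives an Appell--Lerch sum of the kind studied in \cite{AB}:
\[
\sum_{r\ge0}(-1,-q^{1/2})_r\,q^{r/2}B_r=\frac{(-1,-q^{1/2})_\infty}{(q,q^{1/2})_\infty}\sum_{a\ge0}\frac{q^{a^2(1-1/N)}\,\alpha_a}{q^{a/2}+q^{-a/2}} .
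\]

\subsection{Demazure flags of fusion products}

Let $\xi$ be a partition with $K_k$ parts equal to $k$ and no part exceeding $N$. Let $V(\xi)$ be the corresponding fusion product of $\mathfrak{sl}_2[t]$-modules. The level $N$ Demazure module $D(N,NL+j)$ is $V(\xi)$ for $\xi=(N^L,j)$ \cite{CV}. Every $V(\xi)$ has a filtration whose quotients are graded shifts of level $N$ Demazure modules \cite[Theorem 3.3]{CSSW}. Let $[V(\xi):D(N,n)]_q$ be the generating polynomial of the shifts with which $D(N,n)$ occurs.

Closed formulas for these polynomials are known for $\xi=(1^s)$ with $N=2$ \cite{CSSW} and $N=3$ \cite{BCSV}, and for the passage from level $2$ to level $3$ \cite{BCK}. Biswal and Kus \cite{BK} gave a Dyck path model for a class of hook-like shapes. Biswal \cite{Bi} recently found the value at $q=1$ for all $\xi$ and raised the problem of a graded version.

\begin{theorem}\label{flag}
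For all $N$, all $\xi$ with $\xi_1\le N$, all $L\ge0$ and $0\le j<N$,
\[
[V(\xi):D(N,NL+j)]_q=q^{\frac14\left(\sum_k\lambda_k^2-NL^2-j(2L+1)\right)}\;F_{L,j}(K)\Big|_{q\to1/q}.
\]
\end{theorem}

\begin{proof}
We quote two facts, both of which may be found in \cite[Section 3]{Bi}. First, the graded character of $V(\xi)$ is $q^{n(\xi)}Q'_\xi(x,x^{-1};1/q)$. Here $Q'_\xi$ is the modified Hall--Littlewood polynomial and $n(\xi)=\sum_i(i-1)\xi_i=\sum_k\binom{\lambda_k}2$. Second \cite{Ji}, $Q'_\xi(x_1,x_2;q)=J_{\xi_1}J_{\xi_2}\cdots1$, where
\[
J_mf=\frac{x_1^{m+1}f(qx_1,x_2)-x_2^{m+1}f(x_1,qx_2)}{x_1-x_2}.
\]
On homogeneous polynomials of degree $d$, restricted to $(x_1,x_2)=(x,x^{-1})$, we have $J_m=p^{d-m/2}H_m$. By Lemma \ref{raise}, $Q'_\xi=p^{n(\xi)-|\lambda|/2}G(K)$. Hence the graded character of $V(\xi)$ is
\[
q^{\frac14\sum\lambda_k^2}\,G(K)\big|_{q\to1/q}.
\]
For $\xi=(N^L,j)$ we have $\sum\lambda_k^2=NL^2+j(2L+1)$. The characters of the modules $D(N,n)$ are linearly independent, so the theorem follows from \eqref{connF}.
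\end{proof}

Since $\qb{m+\nu}m_{1/q}=q^{-m\nu}\qb{m+\nu}m$, the formula involves no cancellation. For $\xi=(1^{2r})$ and $N=2$ it reduces to $q^{r(r-L)}\qb rL$, in agreement with \cite{CSSW}.

\section{Discussion}

Theorems \ref{main} and \ref{rigid} answer the question of a higher-spin Bailey lemma in both of its natural readings. A chain for the multinomials alone exists exactly when $N\le2$. Once the companions $T^{(N)}(L,j;a)$ are included, a chain with Bailey's two parameters exists for every $N$. The proof also shows that $N$-pairs correspond one-to-one to ordinary pairs. The bosonic sums that can be reached are therefore the familiar ones, and what higher spin contributes is the fermionic kernel \eqref{F}.

Some questions remain. The kernel in \eqref{betap} is a multiple sum, and we do not know whether it ever collapses to a single term for $N\ge3$ and a nontrivial multiplier, as it does in \eqref{AB}. Theorem \ref{rigid} does not exclude an isolated identity, without free parameters, between two different one-component families. For $N\ge3$ we have not treated pairs built on the nonsymmetric multinomials $T_n^{(N)}$, $n\neq0$, of \cite{Sc,Wa97}. Finally, the operators $H_k$ have counterparts for $\mathfrak{sl}_n$ \cite{DK2}. An analogue of Lemma \ref{dual} for them would be a natural first step towards a multinomial lemma of higher rank.

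\end{document}
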